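\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbS}{\mathbb S}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Free actions of rank three $p$-groups]{An Elementary Construction of Free Rank Three $p$-Group Actions on Products of Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yal\c c\i n's theorem that a $p$-group of rank three, with $p$ odd, has a free smooth action on a product of three spheres. The equivariant vector bundles that we need are written down as kernels of explicit families of linear maps. One construction supplies both the second and the third sphere.
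\end{abstract}

\maketitle

\section{Introduction}

The number of spheres needed for a finite group $G$ to act freely on their product is expected to be governed by the rank $\rk(G)$. This is the largest $r$ for which $G$ contains $(C_p)^r$ for some prime $p$, where $C_p$ is the cyclic group of order $p$. Benson and Carlson \cite{BC} conjectured that $\rk(G)$ spheres suffice if the product may be replaced by a finite complex of the same homotopy type. For $p$-groups this was proved by Adem and Smith \cite{AS} in rank two, and by Klaus \cite{Klaus} in rank three when $p$ is odd.

Smooth actions are more restricted, as Milnor \cite{Milnor} showed for a single sphere, but for $p$-groups the same number of spheres is conjectured to suffice \cite[Conjecture 1.1]{Yalcin}. In rank one there are free linear actions. The rank two case was settled by Adem, Davis and \"Unl\"u \cite{ADU} for $p\geq 5$, by \"Unl\"u in his thesis for odd $p$, and by \"Unl\"u and Yal\c c\i n \cite{UY} for all primes. Our purpose is to give an elementary proof of the next case.

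\begin{theorem}[Yal\c c\i n {\cite[Theorem 1.2]{Yalcin}}]\label{thm:main}
If $G$ is a finite $p$-group with $p$ odd and $\rk(G)=3$, then there is a free smooth $G$-action on $\bbS^{n_1}\times\bbS^{n_2}\times\bbS^{n_3}$ for some $n_1,n_2,n_3\geq 1$.
\end{theorem}

As in \cite{UY, Yalcin}, we begin with a linear sphere and shrink the isotropy subgroups by passing to sphere bundles of $G$-vector bundles that are non-equivariantly trivial. The difficulty lies in producing these bundles. For the second sphere, Yal\c c\i n extends a theorem of L\"uck and Oliver \cite{LO} to diagrams of finite groups. His argument uses homotopy colimits of classifying spaces, equivariant obstruction theory and a vanishing theorem for Ext groups over the orbit category. He then builds a diagram adapted to a class function of Jackson. The third sphere comes from \cite[Theorem 6.7]{UY}, which again rests on the L\"uck--Oliver method.

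We replace all of this by one statement. Let $\cP$ be the set of subgroups of prime order in $G$. A \emph{weight function} on $G$ assigns an integer $w(P)\geq 0$ to each $P\in\cP$, with conjugate subgroups receiving the same value. The \emph{weight} of a subgroup $H\leq G$ is
$$w(H)=\sum_{P\in\cP,\ P\leq H} w(P).$$

\begin{theorem}\label{thm:reduction}
Let $w$ be a weight function on a finite group $G$, and let $d\geq 1$ be an integer. Suppose that $M$ is a closed smooth $G$-manifold with $w(G_x)\leq d$ for all $x\in M$. Then for some $m\geq 1$ there is a smooth $G$-action on $M\times\bbS^m$ such that the projection to $M$ is equivariant and every isotropy subgroup has weight strictly less than $d$.
\end{theorem}

Theorem \ref{thm:main} follows by applying this twice. The bundle behind Theorem \ref{thm:reduction} is the kernel of the map \eqref{eq:T} below, which is assembled from bump functions, generalized Clifford matrices and a Vandermonde matrix. Since the bundle is given by a formula, there is no extension problem to solve. The only results we quote are that a stably trivial vector bundle of large rank is trivial, and two textbook facts on $p$-groups.

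The group theory in the proof is not new. Our weight function for the second sphere is read off from Jackson's class function, and the case analysis in Lemma \ref{lem:weights} is that of Jackson and Klaus; see \cite[Propositions 3.2 and 3.3]{Klaus} and \cite[Section 5]{Yalcin}. Explicit stably trivial $G$-bundles were used in \cite{ADU} for groups with a representation of fixity one. What we add is the formulation by weights and the kernel construction. We do not recover the general realization theorem \cite[Theorem 3.1]{Yalcin}, which is not needed here.

Section \ref{sect:bundles} contains the construction of the bundles. In Section \ref{sect:actions} we deduce Theorem \ref{thm:reduction}, and in Section \ref{sect:rankthree} we apply it to groups of rank three.

\section{Constructing $G$-vector bundles as kernels}\label{sect:bundles}

All representations are complex and finite dimensional. If $U$ and $W$ are representations of $G$, then $T\colon M\to\Hom(U,W)$ is a \emph{$G$-map} if $T(gx)=gT(x)g^{-1}$ for all $g\in G$ and $x\in M$. This section is devoted to the following result.

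\begin{theorem}\label{thm:kernel}
Let $G$, $w$, $d$ and $M$ be as in Theorem \ref{thm:reduction}, and assume $d\leq w(G)$. Then there are representations $U$ and $W$ of $G$, a smooth $G$-map $T\colon M\to\Hom(U,W)$ and an integer $N>\dim M$ such that every $T(x)$ is surjective and
\begin{equation}\label{eq:dim}
\dim U^H-\dim W^H=\frac{N}{|H|}\bigl(d-w(H)\bigr)\qquad\text{for all } H\leq G.
\end{equation}
\end{theorem}

We start with a single group of prime order. The lemma below is an explicit form of the familiar fact that a line bundle of finite order over a finite complex has a trivial Whitney multiple. The matrices $e_i$ in its proof are the standard generators of a generalized Clifford algebra (see \cite{Jag}), and \eqref{eq:potter} is Potter's identity \cite{Potter}.

\begin{lemma}\label{lem:cyclic}
Let $P$ be a group of prime order $p$ acting smoothly on a manifold $M$, and let $Y\subseteq M\setminus M^P$ be compact. There is an integer $k\geq 1$ with the following property. For any representations $A$ and $B$ of $P$ of equal dimension, there is a smooth $P$-map
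$$\phi\colon M\to\Hom(A^{\oplus k},B^{\oplus k})$$
such that $\phi(x)$ is invertible for all $x\in Y$. Every positive multiple of $k$ has the same property.
\end{lemma}

\begin{proof}
We may assume $Y\neq\emptyset$. Let $a$ generate $P$ and put $\omega=\exp(2\pi i/p)$. For $y\in Y$, choose a smooth function $b\geq 0$ on $M$ with $b(y)>0$ whose support has pairwise disjoint $P$-translates. The function
$$z(x)=\sum_{j=0}^{p-1}\omega^{-j}\,b(a^jx)$$
satisfies $z(ax)=\omega z(x)$. At each point at most one summand is nonzero, so $z(y)\neq0$ and $z^p$ is everywhere real and nonnegative. By compactness, there are such functions $z_1,\dots,z_n$ with $z_1^p+\dots+z_n^p>0$ on $Y$.

Let $D$ and $R$ act on the basis $(\epsilon_j)_{j \bmod p}$ of $\bbC^p$ by $D\epsilon_j=\omega^j\epsilon_j$ and $R\epsilon_j=\epsilon_{j+1}$, so that $DR=\omega RD$. Put $k=p^n$. The $k\times k$ matrices
$$e_i=R^{\otimes(i-1)}\otimes D\otimes I^{\otimes(n-i)},\qquad 1\leq i\leq n,$$
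satisfy $e_i^p=I$ and $e_ie_j=\omega e_je_i$ for $i<j$. For matrices $\alpha,\beta$ with $\alpha\beta=\omega\beta\alpha$ we have
\begin{equation}\label{eq:potter}
(\alpha+\beta)^p=\alpha^p+\beta^p.
\end{equation}
Indeed, consider the words of length $p$ in $\alpha,\beta$ in which $\alpha$ occurs $j$ times, where $0<j<p$. Moving the last letter to the front permutes these words and multiplies the value of each by $\omega^{-j}\neq1$, so their sum is zero.

Set $\psi(x)=\sum_i z_i(x)e_i$. Then $\psi(ax)=\omega\psi(x)$, and repeated use of \eqref{eq:potter} gives
$$\psi^p=(z_1^p+\dots+z_n^p)I.$$
Hence $\psi$ is invertible on $Y$. If $A$ and $B$ are one-dimensional, then $a$ acts on $\Hom(A^{\oplus k},B^{\oplus k})$ as a scalar $\omega^j$ with $1\leq j\leq p$, and we take $\phi=\psi^j$. The general case and the last assertion follow by taking direct sums.
\end{proof}

To prove Theorem \ref{thm:kernel}, we use the lemma to produce a finite collection of linear maps depending on $x\in M$, of which at least a certain number $r$ are invertible at each point. We then combine them so that any $r$ invertible ones force surjectivity.

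\begin{proof}[Proof of Theorem \ref{thm:kernel}]
\emph{Step 1: The index set.}
Let $S$ be the $G$-set consisting of $|P|\,w(P)$ copies of $G/P$ for every $P\in\cP$. A given $P$ has $|G:N_G(P)|$ conjugates $P'$, and each $G/P'$ has $|N_G(P):P|$ points with stabilizer $P$. Thus
\begin{equation}\label{eq:count}
|\{s\in S: G_s=P\}|=|G|\,w(P).
\end{equation}
Put $r=|S|-|G|d=|G|(w(G)-d)\geq 0$.

Fix a $G$-invariant metric on $M$, and let $O_P$ be the open $\varepsilon$-neighborhood of $M^P$, which is empty if $M^P$ is. Then $gO_P=O_{gPg^{-1}}$. If some members of $\cP$ have total weight greater than $d$, then by hypothesis their fixed point sets have no common point. Since $M$ is compact and $\cP$ is finite, we can choose $\varepsilon>0$ so small that, for every such collection, the sets $O_P$ have no common point either. By \eqref{eq:count}, each $x\in M$ then lies in $O_{G_s}$ for at most $|G|d$ elements $s\in S$.

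\smallskip
\emph{Step 2: The representation $U$.}
For each $P\in\cP$, apply Lemma \ref{lem:cyclic} to $Y=M\setminus O_P$. Take $A$ to be $|G|$ copies of a nontrivial one-dimensional representation of $P$, and $B$ to be the restriction of the regular representation of $G$. We may use the same $k$ for all $P$, and we may take $k>\dim M$. Write $L_P=A^{\oplus k}$, and identify $B^{\oplus k}$ with
$$F=\Map(G,\bbC^k),\qquad (hf)(g)=f(h^{-1}g).$$
We obtain smooth $P$-maps $\phi_P\colon M\to\Hom(L_P,F)$ that are invertible outside $O_P$.

Let $U$ be the direct sum of the representations $\bbC G\otimes_{\bbC P}L_P$, one for each copy of $G/P$ in $S$. Thus $U=\bigoplus_{s\in S}U_s$, where $U_s=g\otimes L_P$ for $s=gP$. We have $hU_s=U_{hs}$ and $\dim U_s=k|G|$, and $G_s$ fixes no nonzero vector of $U_s$. For $s=gP$ define
$$\phi_s(x)\colon U_s\to F,\qquad g\otimes \ell\mapsto g\,\phi_P(g^{-1}x)\,\ell .$$
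This is independent of the representative $g$ because $\phi_P$ is a $P$-map. By definition,
\begin{equation}\label{eq:equiv}
\phi_{hs}(hx)\,hu=h\,\phi_s(x)\,u\qquad\text{for } h\in G,\ u\in U_s.
\end{equation}
Moreover, $\phi_s(x)$ is invertible if $x\notin gO_P=O_{G_s}$. So by Step 1, at each point $x$ at least $r$ of the maps $\phi_s(x)$ are invertible.

\smallskip
\emph{Step 3: The map $T$.}
Choose distinct complex numbers $t_s$ for $s\in S$, and put $v_s=(1,t_s,\dots,t_s^{r-1})\in\bbC^r$. Any $r$ of these vectors form a basis. Let $W=\Map(G,\bbC^r\otimes\bbC^k)$, with $G$ acting by translation as on $F$. (If $r=0$, then $W=0$.) Define $T(x)\colon U\to W$ on $u=(u_s)_{s\in S}$ by
\begin{equation}\label{eq:T}
\bigl(T(x)u\bigr)(g)=\sum_{s\in S}v_{g^{-1}s}\otimes\bigl(\phi_s(x)u_s\bigr)(g).
\end{equation}
This is smooth in $x$. The component of $hu$ in $U_{hs}$ is $hu_s$, so \eqref{eq:equiv} gives
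$$\bigl(T(hx)hu\bigr)(g)=\sum_{s\in S}v_{g^{-1}hs}\otimes\bigl(\phi_s(x)u_s\bigr)(h^{-1}g)=\bigl(T(x)u\bigr)(h^{-1}g).$$
Hence $T$ is a $G$-map.

Given $x\in M$, choose $S'\subseteq S$ with $|S'|=r$ such that $\phi_s(x)$ is invertible for all $s\in S'$. For each $g\in G$, the vectors $v_{g^{-1}s}$ with $s\in S'$ form a basis of $\bbC^r$. Therefore any $f\in W$ can be written as
$$f(g)=\sum_{s\in S'}v_{g^{-1}s}\otimes f_s(g)\qquad\text{with } f_s\in F.$$
Taking $u_s=\phi_s(x)^{-1}f_s$ for $s\in S'$, and $u_s=0$ otherwise, we get $T(x)u=f$. Thus $T(x)$ is surjective.

\smallskip
\emph{Step 4: Fixed vectors.}
Let $H\leq G$. The $H$-orbit of $s\in S$ contributes to $U^H$ a summand isomorphic to $U_s^{H\cap G_s}$. If $G_s\leq H$, this summand is zero, and by \eqref{eq:count} there are $|G|\,w(H)$ such points $s$. Since each $G_s$ has prime order, all other points lie in free $H$-orbits, and each of these orbits contributes dimension $k|G|$. Hence
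$$\dim U^H=\frac{|S|-|G|\,w(H)}{|H|}\,k|G|,\qquad \dim W^H=\frac{|S|-|G|d}{|H|}\,k|G|.$$
Subtracting gives \eqref{eq:dim} with $N=k|G|^2$.
\end{proof}

\section{Construction of actions with smaller isotropy}\label{sect:actions}

We now pass to sphere bundles. We use the following standard fact \cite[Lemma 3.5]{KM}: a stably trivial real vector bundle over a finite complex is trivial if its rank exceeds the dimension of the complex.

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
If $d>w(G)$, let $G$ act trivially on the sphere factor. Otherwise, take $U$, $W$, $T$ and $N$ from Theorem \ref{thm:kernel}. Since $T$ is a smooth $G$-map of constant rank,
$$E=\{(x,u)\in M\times U: T(x)u=0\}$$
is a smooth $G$-vector bundle over $M$. Choose a $G$-invariant Hermitian product on $U$. The unit sphere bundle $\bbS(E)$ is then a smooth $G$-manifold, and its projection to $M$ is equivariant.

The bundle $E$ is stably trivial because $E\oplus(M\times W)\cong M\times U$. By \eqref{eq:dim} with $H=1$, its real rank is $2Nd>\dim M$. So $E$ is non-equivariantly trivial. Approximating a continuous frame by a smooth one and applying the Gram--Schmidt process, we obtain a diffeomorphism $\bbS(E)\cong M\times\bbS^{2Nd-1}$ over $M$.

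Let $H$ be the isotropy subgroup of a point $(x,u)\in\bbS(E)$. Since $H$ fixes $x$, the sequence $0\to E_x\to U\to W\to 0$ is an exact sequence of $H$-representations, and it remains exact on taking fixed vectors. As $0\neq u\in E_x^H$, equation \eqref{eq:dim} yields
$$0<\dim E_x^H=\frac{N}{|H|}\bigl(d-w(H)\bigr).$$
Hence $w(H)<d$.
\end{proof}

The constant weight function recovers \cite[Theorem 6.7]{UY} and \cite[Theorem 4.2]{Yalcin} for closed manifolds.

\begin{corollary}\label{cor:rankone}
Let $G$ be a finite group and $M$ a closed smooth $G$-manifold whose nontrivial isotropy subgroups have prime power order and rank one. Then $M\times\bbS^m$ admits a free smooth $G$-action for some $m\geq1$.
\end{corollary}

\begin{proof}
A $p$-group of rank one has exactly one subgroup of order $p$: it has a central one, and this together with any other would generate $C_p\times C_p$. So Theorem \ref{thm:reduction} applies with $d=1$ and $w(P)=1$ for all $P\in\cP$. The resulting isotropy subgroups contain no subgroup of prime order, so they are trivial.
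\end{proof}

\section{The construction in rank three}\label{sect:rankthree}

From now on $p$ is odd and $G$ is a $p$-group of rank three. In view of Corollary \ref{cor:rankone}, it remains to construct the first two spheres.

\begin{proposition}\label{prop:two}
There is a smooth $G$-action on $\bbS^{n_1}\times\bbS^{n_2}$, for some $n_1,n_2\geq1$, all of whose isotropy subgroups are cyclic.
\end{proposition}

We need two classical facts about a noncyclic $p$-group $H$ with $p$ odd (see \cite[Chapter 5, Theorems 4.10, 4.3 and 4.4]{Gorenstein}).
\begin{enumerate}
\item[(a)] $H$ has a normal subgroup isomorphic to $C_p\times C_p$.
\item[(b)] If $H$ has a cyclic subgroup of index $p$, then the elements of order dividing $p$ form a subgroup isomorphic to $C_p\times C_p$. In particular, $H$ then has exactly $p+1$ subgroups of order $p$.
\end{enumerate}

By (a), $G$ has a normal subgroup $Q\cong C_p\times C_p$. Being normal, $Q$ contains a subgroup $Z$ of order $p$ that is central in $G$. Put $C=C_G(Q)$. Then $G/C$ embeds as a $p$-subgroup of $GL_2(\bbF_p)$, so $|G:C|\leq p$. For $P\in\cP$ define
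$$w(P)=\begin{cases}
p&\text{if } P\leq Q,\\
1&\text{if } P\not\leq C,\\
0&\text{otherwise.}
\end{cases}$$
This is a weight function because $Q$ and $C$ are normal in $G$.

\begin{remark}
When $G$ has cyclic center, Jackson's class function \cite[Proposition 3.3]{Klaus} takes the value $-|G|\,w(\langle g\rangle)$ at each noncentral element $g$ of order $p$. This is the origin of $w$. We use none of the properties of that class function, and we make no assumption on the center.
\end{remark}

\begin{lemma}\label{lem:weights}
If $H\leq G$ and $H\cap Z=1$, then $w(H)\leq p$. If in addition $H$ is noncyclic, then $w(H)=p$.
\end{lemma}

\begin{proof}
A cyclic group has at most one subgroup of order $p$, so its weight is at most $p$. Assume that $H$ is noncyclic.

Suppose first that $H\cap Q\neq 1$. Then $H\cap Q$ is a normal subgroup of order $p$ in $H$, so it is central in $H$. It generates $Q$ together with $Z$, and hence $H\leq C$. Thus $H\cap Q$ is the only subgroup contributing to $w(H)$, and $w(H)=p$.

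Now suppose that $H\cap Q=1$, and put $K=H\cap C$. Then $QK\cong Q\times K$. Since $\rk(G)=3$, the group $K$ contains no $C_p\times C_p$, so it is cyclic by (a). As $H$ is noncyclic and $|H:K|\leq p$, we have $|H:K|=p$ and $K\neq 1$. By (b), $H$ has exactly $p+1$ subgroups of order $p$. One of them lies in $K$ and has weight $0$. The other $p$ do not lie in $C$ and have weight $1$. Again $w(H)=p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Let $V=\Ind_Z^G\lambda$, where $\lambda$ is a nontrivial one-dimensional representation of $Z$. Since $Z$ is central, it acts on $V$ through the scalars $\lambda$, and therefore acts freely on the unit sphere $\bbS(V)$. By Lemma \ref{lem:weights}, we can apply Theorem \ref{thm:reduction} to $M=\bbS(V)$ with $d=p$.

Let $H$ be an isotropy subgroup of the resulting action on $\bbS(V)\times\bbS^{n_2}$. Then $w(H)<p$. Also $H$ fixes a point of $\bbS(V)$, so $H\cap Z=1$. By Lemma \ref{lem:weights}, $H$ is cyclic.
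\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Corollary \ref{cor:rankone} to the action given by Proposition \ref{prop:two}.
\end{proof}

\end{document}
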